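\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}

\title[Optimal Robin eigenvalues and the Dirichlet limit]{A uniform asymptotic law and the Dirichlet limit for optimal eigenvalues of the Robin Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Robin Laplacian, Eigenvalues, Optimisation, P\'olya's conjecture}

\begin{document}

\begin{abstract}
We compare the infimum $\lambda_n^*(\alpha)$ of the $n^{\rm th}$ Robin eigenvalue over sets of given volume in $\R^N$ with the corresponding Dirichlet infimum $\Lambda_n$. We prove that
$\Lambda_n/(1+C\sqrt{\Lambda_n}/\alpha)\le\lambda_n^*(\alpha)\le\Lambda_n$
for every $n$ and every $\alpha>0$, where $C$ depends only on the dimension. The dependence on $\alpha$ is of sharp order both at zero and at infinity. It follows that the optimal eigenvalues obey a single asymptotic law, uniformly in $\alpha$, and that for $\alpha\gg n^{1/N}$ this is Weyl's law if and only if P\'olya's conjecture holds. We also show that Robin optimisers converge to Dirichlet optimisers, as observed numerically by Antunes, Freitas and Kennedy. Finally, we show that $n$ equal disks of total area one are not optimal when $n\ge3$ and $\alpha\ge7.75\sqrt n$, which is below the transition value proposed by these authors.
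\end{abstract}

\maketitle

\section{Introduction}

Among sets of fixed volume, the first eigenvalue of the Robin Laplacian with a positive boundary parameter $\alpha$ is minimised by the ball~\cite{boss,dane}, and the second by two equal balls~\cite{kenn}. These are also the Dirichlet minimisers. For higher eigenvalues the two problems separate. Antunes, Freitas and Kennedy~\cite{afk} showed that, for fixed $\alpha$, the optimal value $\lambda_n^*$ in $\R^N$ grows at most like $n^{1/N}$, whereas Weyl's law for a fixed domain has order $n^{2/N}$.

The computations in~\cite{afk} suggested a description of both ends of the parameter range. For $\alpha$ below a multiple of $n^{1/N}$ the minimiser should consist of $n$ equal balls, while as $\alpha\to\infty$ it should approach a Dirichlet minimiser. An analogue of the first statement was proved for unions of rectangles by Freitas and Kennedy~\cite{frke}, and the statement itself has recently been proved by Dai, Long and Sun~\cite{dls}. Outside this range, minimisers exist in a relaxed sense~\cite{bugi} and some of their qualitative properties were found by Nahon~\cite{naho}. We know of no result relating them to the Dirichlet problem.

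For a fixed smooth domain, Robin eigenvalues converge to Dirichlet eigenvalues at the rate $1/\alpha$, see~\cite{fili}. This says little about optimal values, because the convergence is not uniform in the domain. For any $\alpha$, drilling many tiny holes makes the Dirichlet eigenvalues as large as we wish while hardly raising the Robin eigenvalues. A thin crack along a nodal surface, on the other hand, lowers a Robin eigenvalue without changing the volume.

The purpose of this paper is to show that the optimal values nevertheless converge at the same rate, and uniformly in $n$. If $\Lambda_n$ denotes the optimal Dirichlet eigenvalue, the main result is
\[
\frac{\Lambda_n}{1+C_N\sqrt{\Lambda_n}/\alpha}\le\lambda_n^*(\alpha)\le\Lambda_n
\qquad\text{for all } n\ge1\text{ and }\alpha>0 .
\]
Since $\Lambda_n$ is of order $n^{2/N}$, this one inequality gives the order $\alpha n^{1/N}$ when $\alpha\ll n^{1/N}$ and shows that $\lambda_n^*\sim\Lambda_n$ when $\alpha\gg n^{1/N}$. It comes from a statement about individual domains: every Lipschitz set may be replaced by an open set of almost no greater volume whose Dirichlet eigenvalues are almost as low as the Robin eigenvalues of the original set. The errors do not depend on the geometry. The effect of cracks is controlled by the Alt--Caffarelli--Friedman monotonicity formula~\cite{acf}, which prevents the gradient of a solution from being large where the solution changes sign.

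We draw three consequences. The optimal values have an asymptotic law as $n\to\infty$ which is uniform in $\alpha\in(0,\infty]$. P\'olya's conjecture is equivalent to Weyl's law for optimal Robin eigenvalues with $\alpha\gg n^{1/N}$. Finally, Robin optimisers converge in measure to Dirichlet optimisers, up to subsequences and translations of their pieces.

These results are proved in Section~\ref{sec:theory}. In Section~\ref{sec:disks} we turn to the intermediate range in the plane and show that the transition value $8.37872\sqrt n$ proposed in~\cite{afk} is too large. The last section lists what remains open.

\section{Theoretical results}\label{sec:theory}

Let $N\ge2$ and let $\Omega\subset\R^N$ be a bounded open Lipschitz set, not necessarily connected. We denote by $\lambda_n(\Omega,\alpha)$ the eigenvalues, repeated according to multiplicity, of
\[
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\nu}+\alpha u=0\ \text{ on }\partial\Omega,
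\]
that is, of the form
\[
Q_\alpha(u)=\int_\Omega|\nabla u|^2\,dx+\alpha\int_{\partial\Omega}u^2\,d\sigma,\qquad u\in H^1(\Omega).
\]
The Dirichlet eigenvalues of an open or quasi-open set $D$ are written $\lambda_n(D,\infty)$. For $V>0$ and $\alpha\in(0,\infty]$ we set
\[
\lambda_n^*(V,\alpha)=\inf\{\lambda_n(\Omega,\alpha):|\Omega|=V\},\qquad \Lambda_n(V)=\lambda_n^*(V,\infty).
\]
We do not assume that the Robin infimum is attained. As is standard, $\Lambda_n(V)$ is the same whether we use smooth, open or quasi-open sets.

Functions are real and are extended by zero, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^N)$. We write $\omega_N$ for the volume of the unit ball and $B_n$ for the union of $n$ equal balls of total volume $V$. Unless stated otherwise, $C$ depends only on $N$.

The minimax principle and a change of variables give, for $t\ge1$,
\begin{equation}\label{eq:alpha}
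\lambda_n(\Omega,\alpha)\le\lambda_n(\Omega,t\alpha)\le t\lambda_n(\Omega,\alpha),
\end{equation}
and $\lambda_n(t\Omega,\alpha)=t^{-2}\lambda_n(\Omega,t\alpha)$ for all $t>0$. Hence
\begin{equation}\label{eq:scale}
\lambda_n(t\Omega,\alpha)\le\max\{t^{-1},t^{-2}\}\,\lambda_n(\Omega,\alpha).
\end{equation}

\subsection{A comparison with the Dirichlet problem}

As explained above, we cannot compare the two boundary conditions on the same set. The next theorem shows that it is enough to add a small amount of volume.

\begin{theorem}\label{th:compare}
There is a constant $K=K(N)$ with the following property. Let $\Omega$ be a bounded open Lipschitz set, let $\alpha,\lambda>0$, and suppose that
\[
r:=K\sqrt\lambda/\alpha\le 1/8 .
\]
Then there is a bounded open set $D$ such that $|D\setminus\Omega|\le r|\Omega|$ and
\[
\lambda_n(D,\infty)\le\lambda_n(\Omega,\alpha)+16r\lambda
\]
for every $n$ with $\lambda_n(\Omega,\alpha)\le\lambda$.
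\end{theorem}

The idea is first to replace the boundary condition by a potential of height $\lambda/r^2$, placed on the complement of $\Omega$ and on a thin layer inside it. We then replace the potential by a Dirichlet condition on a level set of a torsion function. The first step rests on two lemmas, whose proofs are deferred to Section~\ref{sec:aux}.

\begin{lemma}\label{lem:chords}
Let $0<\theta\le1/2$ and $r=\sqrt N/(\theta^3\alpha)$. There is a measurable set $E\supset\R^N\setminus\Omega$ such that, with $\mu=r^{-2}\chi_E$,
\begin{equation}\label{eq:chords}
-2\int_\Omega u\Delta v+2\int_\Omega\mu u^2
\le Q_\alpha(u)+\|\nabla v\|^2+8\theta^2\!\int_E|\nabla v|^2+\theta^2r^2\|\Delta v\|^2
\end{equation}
for all $u\in H^1(\Omega)$ and $v\in H^2(\R^N)$.
\end{lemma}

\begin{lemma}\label{lem:layer}
There is a constant $C_0=C_0(N)$ with the following property. Let $\alpha\ge1$ and let $f$ be a linear combination of Robin eigenfunctions of $\Omega$ with eigenvalues at most $1$. Let $0<r\le1/8$, let $E\subset\R^N$ be any measurable set, and put $\mu=r^{-2}\chi_E$. Then the solution $v\in H^2(\R^N)$ of $-\Delta v+(\mu+1)v=f$ satisfies
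\begin{equation}\label{eq:layer}
\int_E|\nabla v|^2\le C_0\Big(\int_{\R^N}\mu v^2+r\|f\|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:compare}]
Fix $\theta\in(0,1/2]$ with $(8C_0+2)\theta^2\le1/2$, and put $K=\sqrt N/\theta^3$. Replacing $\Omega$ by $\sqrt\lambda\,\Omega$ and $\alpha$ by $\alpha/\sqrt\lambda$, we may assume that $\lambda=1$. Then $r=K/\alpha$ and $\alpha\ge1$. Let $E$ and $\mu$ be given by Lemma~\ref{lem:chords}, and let $R=(-\Delta+\mu+1)^{-1}$ on $L^2(\R^N)$.

Suppose that $\lambda_n:=\lambda_n(\Omega,\alpha)\le1$ and that $f$ lies in the span of the first $n$ eigenfunctions. Put $v=Rf$ and $S=\int\mu v^2$. Then
\[
\|\nabla v\|^2+\|v\|^2+S=\langle f,Rf\rangle,\qquad \|v\|\le\|f\|.
\]
Since $\Delta v=\mu v+v-f$, we also have $r^2\|\Delta v\|^2\le2S+8r^2\|f\|^2$. For $u\in H^1(\Omega)$, we use $2\mu uv\le2\mu u^2+\frac12\mu v^2$ together with \eqref{eq:chords} and \eqref{eq:layer} to obtain
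\begin{align*}
2\langle f,u\rangle&=\int_\Omega(-2u\Delta v+2\mu uv+2uv)\\
&\le Q_\alpha(u)+\|u\|^2+\|\nabla v\|^2+\|v\|^2+\big(\tfrac12+(8C_0+2)\theta^2\big)S\\
&\qquad+8\theta^2(C_0+r)r\|f\|^2\\
&\le Q_\alpha(u)+\|u\|^2+\langle f,Rf\rangle+r\|f\|^2 .
\end{align*}
Choosing $u=f/(1+\lambda_n)$ and using $Q_\alpha(f)\le\lambda_n\|f\|^2$ gives
\begin{equation}\label{eq:soft}
\langle f,Rf\rangle\ge\Big(\frac1{1+\lambda_n}-r\Big)\|f\|^2 .
\end{equation}

We now remove the potential, using a torsion function to control a difference of resolvents in the spirit of~\cite{bucu}. Let $w=R\chi_\Omega$ and $D=\{w>r\}$. The function $w$ is continuous and $0\le w\le(1-\Delta)^{-1}\chi_\Omega$, so it decays exponentially and $D$ is bounded and open. Integrating the equation for $w$ gives $\int\mu w\le|\Omega|$. Since $\mu w\ge1/r$ on $D\setminus\Omega$, we get $|D\setminus\Omega|\le r|\Omega|$.

Let $R_D$ be the inverse of $-\Delta+\mu+1$ on $D$ with Dirichlet conditions, extended by zero. The function $(w-r)_+$ belongs to $H^1_0(D)$, and $(-\Delta+\mu+1)(w-r)\le\chi_\Omega$ in $D$. By the maximum principle, $w-r\le R_D\chi_\Omega$ in $D$, and this is trivially true outside $D$. Thus $T=R-R_D$ satisfies $T\chi_\Omega\le r$. The kernel of $T$ is symmetric and, again by the maximum principle, non-negative. As $f$ is supported in $\Omega$, the inequality $2f(x)f(y)\le f(x)^2+f(y)^2$ gives
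\[
\langle f,Tf\rangle\le\langle f^2,T\chi_\Omega\rangle\le r\|f\|^2 .
\]
Let $\Delta_D$ be the Dirichlet Laplacian of $D$. Since $\mu\ge0$, \eqref{eq:soft} now yields
\[
\langle f,(1-\Delta_D)^{-1}f\rangle\ge\langle f,R_Df\rangle\ge\Big(\frac1{1+\lambda_n}-2r\Big)\|f\|^2 .
\]
The factor on the right is at least $1/4$, so the restrictions to $D$ of these functions $f$ form a space of dimension $n$. With $x=1+\lambda_n\le2$, the minimax principle gives
\[
1+\lambda_n(D,\infty)\le\frac{x}{1-2rx}=x+\frac{2rx^2}{1-2rx}\le1+\lambda_n+16r .\qedhere
\]
\end{proof}

\subsection{Asymptotic behaviour of the optimal values}

We can now prove the estimate announced in the introduction.

\begin{theorem}\label{th:main}
There is a constant $C_N$ such that, for all $n\ge1$, $V>0$ and $\alpha>0$,
\begin{equation}\label{eq:main}
\frac{\Lambda_n(V)}{1+C_N\sqrt{\Lambda_n(V)}/\alpha}\le\lambda_n^*(V,\alpha)\le\Lambda_n(V).
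\end{equation}
\end{theorem}

\begin{proof}
The upper bound follows from $H^1_0(\Omega)\subset H^1(\Omega)$. For the lower bound write $\Lambda=\Lambda_n(V)$ and $r=K\sqrt\Lambda/\alpha$, and suppose first that $r\le1/8$. It suffices to consider sets $\Omega$ of volume $V$ with $\lambda:=\lambda_n(\Omega,\alpha)\le\Lambda$. Theorem~\ref{th:compare} gives a set $D$ with $|D|\le(1+r)V$ and $\lambda_n(D,\infty)\le(1+16r)\lambda$. Rescaling $D$ to volume $V$, we find
\[
\Lambda\le(1+r)^{2/N}(1+16r)\lambda\le(1+19r)\lambda .
\]
If $r>1/8$, we apply this with the parameter $8r\alpha$ and use \eqref{eq:alpha}:
\[
\lambda_n^*(V,\alpha)\ge\frac{\lambda_n^*(V,8r\alpha)}{8r}\ge\frac{\Lambda}{27r}.
\]
In both cases \eqref{eq:main} holds with $C_N=27K$.
\end{proof}

Let $W_n(V)=4\pi^2(n/\omega_NV)^{2/N}$ denote the leading term in Weyl's law. By the Li--Yau inequality~\cite{liya} and comparison with $B_n$,
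\begin{equation}\label{eq:liyau}
\tfrac N{N+2}W_n(V)\le\Lambda_n(V)\le CW_n(V).
\end{equation}
For $\alpha\le(n/V)^{1/N}$ the lower bound in \eqref{eq:main} is therefore of order $\alpha(n/V)^{1/N}$, which matches the upper bound $N\alpha(n\omega_N/V)^{1/N}$ of~\cite{afk}. For large $\alpha$, the rate $1/\alpha$ cannot be improved for any $n$.

\begin{proposition}\label{prop:sharp}
For each $n$ and $V$ there is $c>0$ such that $\lambda_n^*(V,\alpha)\le\Lambda_n(V)-c/\alpha$ for all sufficiently large $\alpha$.
\end{proposition}

\begin{proof}
In this proof constants depend only on $N$, $n$ and $V$. Let $D$ be a bounded smooth set of volume $V$ with $\lambda:=\lambda_n(D,\infty)\le\Lambda_n(V)+1$, and let $w\in H^1_0(D)$ solve $-\Delta w=1$. Let $u$ be a normalised linear combination of the first $n$ Dirichlet eigenfunctions. Comparison with the free heat kernel gives $|u|+|\Delta u|\le C$, and hence $|u|\le Cw$ by the maximum principle.

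Put $D_t=\{w>t\}$, $m(t)=V-|D_t|$ and $P(t)=\sigma(\partial D_t)$. For almost every $t$ the set $D_t$ is smooth, and the coarea formula gives
\[
P(t)^2\le\int_{\partial D_t}|\nabla w|\,d\sigma\int_{\partial D_t}|\nabla w|^{-1}d\sigma\le Vm'(t).
\]
Since $\int_{D_t}u^2\ge1-Ct^2$ and $|u|\le C$, the volume of $D_t$ is bounded below for $t$ less than some constant $t_0$. The isoperimetric inequality then gives $m'\ge c_1$, and so $m(t)\ge c_1t$, in this range. Restricting the functions $u$ to $D_t$, rescaling by \eqref{eq:scale}, and decreasing $t_0$ if necessary, we obtain for almost every $t<t_0$
\begin{equation}\label{eq:level}
\begin{split}
\lambda_n^*(V,\alpha)&\le\Big(1-\frac{m(t)}V\Big)^{1/N}\frac{\lambda+C\alpha t^2P(t)}{1-Ct^2}\\
&\le\lambda-2c_2m(t)+C_1\alpha t^2\sqrt{m'(t)}+C_1t^2 .
\end{split}
\end{equation}

Let $s=\delta/\alpha<t_0/2$. If $C_1\alpha t^2\sqrt{m'}>c_2m$ almost everywhere in $(s,2s)$, then
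\[
\frac1{c_1s}\ge\frac1{m(s)}\ge\int_s^{2s}\frac{m'}{m^2}\,dt\ge\frac{c_2^2}{16C_1^2\delta^2s},
\]
which is false if $\delta$ is a small enough constant. Thus \eqref{eq:level}, for a suitable $t\in(s,2s)$, gives $\lambda_n^*(V,\alpha)\le\lambda-c_1c_2s+4C_1s^2$. It remains to let $\lambda\to\Lambda_n(V)$.
\end{proof}

The uniformity of Theorem~\ref{th:main} in $n$ leads to a substitute for Weyl's law which covers all values of $\alpha$ at once. Define
\[
e_n(b)=\lambda_n^*(n,b),\qquad e(b)=\inf_{n\ge1}e_n(b),\qquad b\in(0,\infty].
\]
For small $b$ we use \cite[Theorem~1.1]{dls}, together with the known cases $n=1,2$: there is $b_N>0$ such that $B_n$ minimises $\lambda_n$ whenever $\alpha(V/n)^{1/N}\le b_N$. For $b\le b_N$, then, $e_n(b)$ is the first eigenvalue of the ball of unit volume, for every $n$. This is the only use we make of~\cite{dls}.

\begin{theorem}\label{th:law}
As $n\to\infty$,
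\begin{equation}\label{eq:law}
\lambda_n^*(V,\alpha)=(1+{\rm o}(1))\Big(\frac nV\Big)^{2/N}e\Big(\alpha\Big(\frac Vn\Big)^{1/N}\Big),
\end{equation}
uniformly in $V>0$ and $\alpha\in(0,\infty]$. The function $e$ is positive, non-decreasing and continuous on $(0,\infty]$, and $e(\infty)/(1+C/b)\le e(b)\le e(\infty)$.
\end{theorem}

\begin{proof}
By scaling, $\lambda_n^*(V,\alpha)=(n/V)^{2/N}e_n(\alpha(V/n)^{1/N})$, so we must show that $\log e_n-\log e\to0$ uniformly.

Pointwise convergence follows as in the Dirichlet case~\cite{coel}. Fix $m$ and a set $\Omega$ of volume $m$. Take $q=\lceil n/m\rceil$ separated copies of $\Omega$ and shrink their union to volume $n$. By \eqref{eq:scale},
\[
e_n(b)\le(qm/n)^{2/N}\lambda_m(\Omega,b).
\]
Letting $n\to\infty$ and then taking the infimum over $\Omega$ and $m$, we get $e_n(b)\to e(b)$ for every $b\in(0,\infty]$.

By \eqref{eq:liyau} the numbers $e_n(\infty)$ lie between two positive constants, so Theorem~\ref{th:main} gives
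\begin{equation}\label{eq:equi}
e_n(\infty)/(1+C/b)\le e_n(b)\le e_n(\infty).
\end{equation}
By \eqref{eq:alpha}, $\log e_n$ is non-decreasing and $1$-Lipschitz as a function of $\log b$. These properties pass to $e$. They also show that the functions $\log e_n$ are equicontinuous on the compact interval $[b_N,\infty]$, so the convergence is uniform there. On $(0,b_N]$ we have $e_n=e$.
\end{proof}

P\'olya's conjecture asserts that $\Lambda_n(V)\ge W_n(V)$ for all $n$. Colbois and El~Soufi~\cite{coel} showed that it is equivalent to $\Lambda_n\sim W_n$. We may now add the Robin problem to this equivalence.

\begin{corollary}\label{cor:polya}
In each dimension the following statements are equivalent.
\begin{enumerate}
\item[(i)] P\'olya's conjecture holds for the Dirichlet Laplacian.
\item[(ii)] For all bounded open Lipschitz sets $\Omega$, all $n\ge1$ and all $\alpha>0$,
\[
\lambda_n(\Omega,\alpha)\ge\frac{W_n(|\Omega|)}{1+C_N\sqrt{W_n(|\Omega|)}/\alpha}.
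\]
\item[(iii)] $\lambda_n^*(V,\alpha_n)\sim W_n(V)$ whenever $\alpha_n/n^{1/N}\to\infty$.
\item[(iv)] $\lambda_n^*(V,\alpha_n)\sim W_n(V)$ for some sequence $\alpha_n>0$.
\end{enumerate}
Moreover, {\rm(ii)} holds unconditionally if $W_n$ is replaced by $\frac N{N+2}W_n$.
\end{corollary}

\begin{proof}
The function $x\mapsto x/(1+C_N\sqrt x/\alpha)$ is increasing. Hence Theorem~\ref{th:main} shows that (i) implies (ii), and with \eqref{eq:liyau} it gives the last assertion. Weyl's law for a fixed domain gives $\limsup\Lambda_n/W_n\le1$, so (ii) implies (iii), which clearly implies (iv). If (iv) holds, then $\lim\Lambda_n/W_n\ge1$. By Theorem~\ref{th:law} this limit equals $\inf_n\Lambda_n/W_n$, which gives (i).
\end{proof}

\subsection{Convergence of optimisers}

A minimiser may be disconnected, and its components can be moved independently. Convergence must therefore be understood up to such translations. The next result applies to exact minimisers whenever they exist.

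\begin{theorem}\label{th:shapes}
Fix $n$ and $V$. Let $\alpha_j\to\infty$, and let $\Omega_j$ be bounded open Lipschitz sets of volume $V$ with $\lambda_n(\Omega_j,\alpha_j)-\lambda_n^*(V,\alpha_j)\to0$. After passing to a subsequence, there are bounded quasi-open sets $A^1,\dots,A^m$, with $m\le n$, and points $y_j^i$ with $|y_j^i-y_j^k|\to\infty$ for $i\ne k$, such that
\[
\Big|\Omega_j\,\triangle\,\bigcup_{i=1}^m(A^i+y_j^i)\Big|\to0 .
\]
Any union of separated translates of $A^1,\dots,A^m$ has volume $V$ and minimises the $n^{\rm th}$ Dirichlet eigenvalue.
\end{theorem}

\begin{proof}
Write $\Lambda=\Lambda_n(V)$. Theorem~\ref{th:compare} gives open sets $D_j$ with $|D_j\setminus\Omega_j|\to0$ and $\limsup\lambda_n(D_j,\infty)\le\Lambda$. Let $U_j$ be the vector formed by the first $n$ orthonormal Dirichlet eigenfunctions of $D_j$. It is bounded in $H^1(\R^N;\R^n)$.

We apply the profile decomposition for bounded sequences in $H^1$ (see \cite[Proposition~3.1]{hmke}; the proof is the same for vectors). Along a subsequence, it gives points $y_j^i$, $i\ge1$, with $|y_j^i-y_j^k|\to\infty$ for $i\neq k$, such that $U_j(\cdot+y_j^i)$ converges to some $U^i$ weakly in $H^1$ and almost everywhere, and
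\[
\lim_{l\to\infty}\limsup_{j\to\infty}\Big\|U_j-\sum_{i\le l}U^i(\cdot-y_j^i)\Big\|_{L^p}=0
\]
for some $p>2$. Since $|D_j|$ is bounded, $U_j$ is bounded in $L^{p/(p-1)}$. Pairing the decomposition with $U_j$, and then using lower semicontinuity on large disjoint balls, we obtain for all $c\in\R^n$
\begin{equation}\label{eq:profiles}
\sum_i\|c\cdot U^i\|^2=|c|^2,\qquad \sum_i\|\nabla(c\cdot U^i)\|^2\le\Lambda|c|^2 .
\end{equation}
Let $A^i=\{U^i\ne0\}$. Convergence almost everywhere gives $\sum_i|A^i|\le V$ and
\begin{equation}\label{eq:inside}
|(A^i+y_j^i)\setminus D_j|\to0\quad\text{for each } i .
\end{equation}

By \eqref{eq:profiles}, the sets $A^i$ together have at least $n$ Dirichlet eigenvalues not exceeding $\Lambda$. After relabelling, there are $m\le n$ and positive integers $n_i$ with $n_1+\dots+n_m=n$ and $\lambda_{n_i}(A^i,\infty)\le\Lambda$. Any family with this property has total volume at least $V$. Otherwise we could intersect its members with a large ball, place them apart and dilate their union, contradicting the definition of $\Lambda$. Hence $|A^1|+\dots+|A^m|=V$.

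For the same reason each $A^i$ minimises the $n_i^{\rm th}$ Dirichlet eigenvalue for its own volume, since a better set could be shrunk. Every such minimiser is bounded~\cite{bucu}, and the last assertion follows. Finally, the sets $A^i+y_j^i$ are disjoint for large $j$ and have total volume $|\Omega_j|$. By \eqref{eq:inside} they lie in $\Omega_j$ up to a set of measure ${\rm o}(1)$. This proves the convergence.
\end{proof}

\subsection{Proofs of the auxiliary estimates}\label{sec:aux}

Lemma~\ref{lem:chords} is proved by restriction to lines, a standard device in free discontinuity problems.

\begin{proof}[Proof of Lemma~\ref{lem:chords}]
Put $h=\theta r$ and $\varepsilon=\theta^2h=\sqrt N/\alpha$. Let $I=(a,b)$ be a bounded interval. If $|I|>2h$ let $I_h=(a,a+h)\cup(b-h,b)$, and otherwise let $I_h$ be empty. We claim that, for $u,g\in H^1(I)$,
\begin{equation}\label{eq:oned}
\begin{split}
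-2\int_Iug'+\frac2{r^2}\int_{I_h}u^2&\le\int_Iu'^2+\frac{u(a)^2+u(b)^2}\varepsilon+\int_Ig^2\\
&\qquad+8\theta^2\int_{I_h}g^2+4\theta^2h^2\int_Ig'^2 .
\end{split}
\end{equation}

Suppose that $|I|\le2h$, and let $g_0$ be $g$ minus its mean. Then $\int_Ig_0^2\le\int_Ig^2$, and $g_0^2\le2h\int_Ig'^2$ on $\overline I$. The claim follows by applying Young's inequality to each term of
\[
-2\int_Iug'=2\int_Iu'g_0-2\big[ug_0\big]_a^b .
\]

If $|I|>2h$, we start instead from
\[
-2\int_Iug'=\int_Iu'^2+\int_Ig^2-\int_I(u'-g)^2-2\big[ug\big]_a^b .
\]
Let $J=(a,a+h)$. Since $g(a)^2\le\frac2h\int_Jg^2+2h\int_Jg'^2$,
\[
2|u(a)g(a)|\le\frac{u(a)^2}{2\varepsilon}+4\theta^2\int_Jg^2+4\theta^2h^2\int_Jg'^2 .
\]
Since $\int_Ju^2\le2hu(a)^2+h^2\int_Ju'^2$,
\[
\frac2{r^2}\int_Ju^2\le\frac{4\theta^4}\varepsilon u(a)^2+4\theta^2\int_J(u'-g)^2+4\theta^2\int_Jg^2 .
\]
The same estimates hold at $b$. Adding them and using $\theta\le1/2$ proves \eqref{eq:oned}.

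For $1\le i\le N$, let $E_i$ be the union of the sets $I_h$, where $I$ runs over the components of the intersections of $\Omega$ with lines parallel to the $i^{\rm th}$ axis. This set is measurable, because the distances from a point of $\Omega$ to the two ends of its interval are lower semicontinuous. Let $E$ be the union of $\R^N\setminus\Omega$ and the sets $E_i$.

By density we may assume that $u$ and $v$ are smooth on $\R^N$. By the area formula, almost every line parallel to the $i^{\rm th}$ axis meets $\partial\Omega$ in finitely many points and crosses it transversally at each of them. Each such point is thus an end of exactly one interval. The sum of $u^2$ over these points, integrated over the lines, equals $\int_{\partial\Omega}u^2|\nu_i|\,d\sigma$.

We apply \eqref{eq:oned} with $g=\partial_iv$, integrate over the lines and sum over $i$. Since
\[
\sum_i|\nu_i|\le\sqrt N=\alpha\varepsilon,\qquad\sum_i\|\partial_i^2v\|^2\le\|\Delta v\|^2,\qquad4h^2\le r^2,
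\]
we obtain \eqref{eq:chords}.
\end{proof}

For Lemma~\ref{lem:layer} we need the monotonicity formula in the form due to Caffarelli, Jerison and Kenig \cite[Theorem~1.3 and Remark~1.5]{cjk}. Let $v_\pm$ be continuous and non-negative on the ball $B(0,2)$, with $v_+v_-=0$ and $\Delta v_\pm\ge-1$. Then, for $0<\rho\le1$,
\begin{equation}\label{eq:cjk}
\prod_\pm\frac1{\rho^2}\int_{B(0,\rho)}\frac{|\nabla v_\pm|^2}{|x|^{N-2}}\,dx\le C\Big(1+\int_{B(0,2)}(v_+^2+v_-^2)\,dx\Big)^2 .
\end{equation}
This inequality was used in~\cite{bhp,bmpv} to prove Lipschitz continuity of sign-changing solutions on optimal Dirichlet domains. We borrow that idea, although no optimality is assumed here.

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
\emph{Step 1: a local bound for $f$.} We first show that
\begin{equation}\label{eq:local}
\int_{\R^N}\|f\|_{L^\infty(B(x,3))}^2\,dx\le C\|f\|^2,
\end{equation}
following the domain-independent iteration of Daners~\cite{dane0}. Write $f=\sum c_ku_k$ in terms of orthonormal eigenfunctions with eigenvalues $\lambda_k\le1$. The function
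\[
F(x,y)=\sum c_k\cosh(\sqrt{\lambda_k}\,y)\,u_k(x)
\]
is harmonic in $U=\Omega\times\R$, is bounded on bounded subsets of $U$, and satisfies the Robin condition weakly on $\partial U$. Let $p\ge1$, $G=|F|^p$ and $\zeta\in C_c^\infty(\R^{N+1})$. Testing with $\zeta^2|F|^{2p-2}F$ and using $\alpha\ge1$ gives
\[
\int_U|\nabla(\zeta G)|^2+\int_{\partial U}(\zeta G)^2\le\int_U|\nabla\zeta|^2G^2 .
\]
The Sobolev inequality for functions of bounded variation on $\R^{N+1}$, applied to $(\zeta G)^2\chi_U$, therefore yields
\[
\|\zeta G\|_{L^{2(N+1)/N}(U)}^2\le C\int_U(\zeta^2+|\nabla\zeta|^2)G^2 .
\]
Moser's iteration on balls centred at $(x,0)$ now gives
\[
\|f\|_{L^\infty(B(x,3))}^2\le C\int_{-4}^4\int_{B(x,4)}F^2 ,
\]
with $C$ independent of $\Omega$. We integrate in $x$ and use $\|F(\cdot,y)\|\le\cosh(y)\|f\|$ to get \eqref{eq:local}.

Let $a$ be the convolution of
\[
x\mapsto\|f\|_{L^\infty(B(x,3))}+\|v\|_{L^2(B(x,3))}
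\]
with a fixed smooth probability density supported in $B(0,1)$. Since $\|v\|_{H^1}\le\|f\|$, we have
\begin{equation}\label{eq:a}
a(x)\ge\|f\|_{L^\infty(B(x,2))}+\|v\|_{L^2(B(x,2))},\qquad\|a\|_{H^1(\R^N)}\le C\|f\|.
\end{equation}

\emph{Step 2: a gradient bound for $v$.} As $\mu$ and $f$ are bounded, $v$ is of class $C^1$. We claim that
\begin{equation}\label{eq:gradient}
|\nabla v(x)|\le C\Big(\frac{|v(x)|}r+a(x)\Big)\qquad\text{for all }x\in\R^N .
\end{equation}
By translation and homogeneity we may take $x=0$ and $a(0)=1$; the case $a(0)=0$ is trivial. By Kato's inequality, the positive and negative parts of $v$ satisfy $\Delta v_\pm\ge-1$ in $B(0,2)$. Applying \eqref{eq:cjk} with $\rho=4r$, we see that the product of the means of $|\nabla v_+|^2$ and $|\nabla v_-|^2$ over $B(0,4r)$ is at most $C$. Changing the signs of $v$ and $f$ if necessary, we may suppose that
\begin{equation}\label{eq:small}
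\int_{B(0,4r)}|\nabla v_-|^2\le Cr^N .
\end{equation}

Let $M$ be the mean of $v_-$ over $B(0,4r)$, and let $m$ be its supremum over $B(0,3r)$. The mean value inequality gives $m\le C(M+r^2)$. The function $z=v+m$ is non-negative in $B(0,3r)$ and satisfies
\[
-\Delta z+(\mu+1)z=f+(\mu+1)m,\qquad0\le\mu+1\le2r^{-2}.
\]
After rescaling this ball to unit size, the inhomogeneous Harnack inequality and the interior gradient estimate give
\begin{equation}\label{eq:harnack}
\sup_{B(0,r)}|\nabla v|\le\frac Cr\big(z(0)+m+r^2\big)\le\frac{C_2}r\big(|v(0)|+M+r\big),
\end{equation}
with $C_2=C_2(N)\ge1$.

It remains to estimate $M$. By \eqref{eq:harnack}, on the ball $B'=B(0,r/(2C_2))$ we have
\[
v_-\le\tfrac32|v(0)|+\tfrac12(M+r).
\]
By \eqref{eq:small} and the Poincar\'e inequality on $B(0,4r)$, the mean of $v_-$ over $B'$ differs from $M$ by at most $Cr$. Hence $M\le3|v(0)|+Cr$, and \eqref{eq:gradient} follows from \eqref{eq:harnack}.

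\emph{Step 3: conclusion.} On $E\cap\{|v|\ge ra\}$, \eqref{eq:gradient} gives $|\nabla v|^2\le C\mu v^2$. For the remaining set we test the equation for $v$ with $\psi=\max\{-ra,\min\{v,ra\}\}\in H^1(\R^N)$. Since $v\psi\ge0$, \eqref{eq:a} yields
\[
\int_{\{|v|<ra\}}|\nabla v|^2\le r\int_{\R^N}\big(|f|\,a+|\nabla v||\nabla a|\big)\le Cr\|f\|^2 .
\]
Adding the two contributions proves \eqref{eq:layer}.
\end{proof}

\section{The transition from equal disks}\label{sec:disks}

Let $N=2$. The computations of~\cite{afk} were carried out among unions of star-shaped sets. They indicated that $B_n$ stops being optimal at $\alpha\approx8.37872\sqrt{n/V}$, where three of its disks may be exchanged for a larger one. Nahon~\cite{naho} showed that a minimiser of $\lambda_3$ is never homeomorphic to a disk, so the larger disk cannot be the best competitor. The following explicit construction shows that the difference is appreciable.

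\begin{proposition}\label{prop:annulus}
If $n\ge3$ and $\alpha\ge7.75\sqrt{n/V}$, then $\lambda_n^*(V,\alpha)<\lambda_n(B_n,\alpha)$.
\end{proposition}

\begin{proof}
Rescale so that $\lambda_n(B_n)=1$, and call the new boundary parameter $\beta$. The radius $\gamma$ of the disks is then the first positive solution of $J_1(\gamma)=\beta J_0(\gamma)$, and $\beta\gamma=\alpha\sqrt{V/(\pi n)}>4.372$.

On $(0,j_{1,1})$ the function $J_1'/J_1$ decreases from $+\infty$ to $-\infty$. Let $\rho<R$ be the points where it equals $\beta$ and $-\beta$, respectively. In polar coordinates $(s,\varphi)$, the functions $J_1(s)\cos\varphi$ and $J_1(s)\sin\varphi$ are sign-changing Robin eigenfunctions of the annulus $\{\rho<s<R\}$ with eigenvalue $1$. The third eigenvalue of this annulus is therefore at most $1$. If
\[
G(\beta):=\frac{R^2-\rho^2}{\gamma^2}<3,
\]
then replacing three disks by the annulus decreases the area without increasing $\lambda_n$, and \eqref{eq:scale} finishes the proof.

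To three decimal places, the relevant quotients are as follows.
\[
\begin{array}{c|cc}
s&1.941&1.942\\\hline
J_1/J_0&2.247&2.252
\end{array}
\qquad
\begin{array}{c|ccc}
s&0.42&3.3&3.387\\\hline
J_1'/J_1&2.275&-1.863&-2.255
\end{array}
\]
At the parameter $9/4$ we thus have $1.941<\gamma<1.942$, $\rho>0.42$ and $3.3<R<3.387$. Hence $R^2-\rho^2<11.296<3\gamma^2$, so $G(9/4)<3$. Also $\beta\gamma<4.370$ there. Since $\gamma$ increases with $\beta$, our parameter satisfies $\beta>9/4$, and it suffices to show that $G$ is decreasing on $[9/4,\infty)$.

Bessel's equation gives $\gamma'=\gamma/d_\gamma$, $R'=R/d_R$ and $\rho'=-\rho/d_\rho$, where
\begin{gather*}
d_\gamma=\gamma(1+\beta^2)-\beta,\qquad d_R=R(1+\beta^2)-\beta-1/R,\\
d_\rho=\rho(1+\beta^2)+\beta-1/\rho .
\end{gather*}
For $\beta\ge9/4$ we have $1.9<\gamma<2.41$ and $R>3.3$. It follows that $0<d_\gamma<3\beta^2$ and
\[
\gamma d_R-Rd_\gamma=\beta(R-\gamma)-\gamma/R>0 .
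\]
Moreover $1/\rho-\beta=J_2(\rho)/J_1(\rho)>0$, so $\rho<4/9$. In this range $J_2(\rho)/J_1(\rho)<\rho$, whence $d_\rho>\rho\beta^2$. Therefore
\begin{align*}
\tfrac12\gamma^2d_\gamma G'&=R^2\frac{d_\gamma}{d_R}+\rho^2\frac{d_\gamma}{d_\rho}-R^2+\rho^2\\
&<-R(R-\gamma)+3\rho+\rho^2<-2.9+1.6<0 .\qedhere
\end{align*}
\end{proof}

\section{Discussion}

To leading order, the optimal Robin eigenvalues are governed by the single parameter $b=\alpha(V/n)^{1/N}$. For small $b$ they are those of equal balls~\cite{dls}. We have shown that for large $b$ they agree with the optimal Dirichlet eigenvalues up to a relative error of order $1/b$, whatever the value of $n$, and that for fixed $n$ the optimisers themselves converge. Any failure of Weyl's law for optimal Robin eigenvalues as $b\to\infty$ would thus give a counterexample to P\'olya's conjecture.

Several questions remain open. We have not determined the function $e$ for intermediate values of $b$, nor decided whether it is constant for large $b$. In the plane, Proposition~\ref{prop:annulus} gives only an upper bound for the point at which equal disks cease to be optimal. We do not know its exact value, or whether the transition happens only once, as conjectured in~\cite{frke}.

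\begin{thebibliography}{99}

\bibitem{acf} H.W. Alt, L.A. Caffarelli and A. Friedman, Variational problems with two phases and their free boundaries, \emph{Trans. Amer. Math. Soc.} \textbf{282} (1984), 431--461.

\bibitem{afk} P.R.S. Antunes, P. Freitas and J.B. Kennedy, Asymptotic behaviour and numerical approximation of optimal eigenvalues of the Robin Laplacian, \emph{ESAIM Control Optim. Calc. Var.} \textbf{19} (2013), 438--459.

\bibitem{boss} M.-H. Bossel, Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de Rayleigh--Faber--Krahn et de l'in\'egalit\'e de Cheeger, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{302} (1986), 47--50.

\bibitem{bhp} T. Brian\c con, M. Hayouni and M. Pierre, Lipschitz continuity of state functions in some optimal shaping, \emph{Calc. Var. Partial Differential Equations} \textbf{23} (2005), 13--32.

\bibitem{bucu} D. Bucur, Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian, \emph{Arch. Ration. Mech. Anal.} \textbf{206} (2012), 1073--1083.

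\bibitem{bugi} D. Bucur and A. Giacomini, Minimization of the $k$-th eigenvalue of the Robin-Laplacian, \emph{J. Funct. Anal.} \textbf{277} (2019), 643--687.

\bibitem{bmpv} D. Bucur, D. Mazzoleni, A. Pratelli and B. Velichkov, Lipschitz regularity of the eigenfunctions on optimal domains, \emph{Arch. Ration. Mech. Anal.} \textbf{216} (2015), 117--151.

\bibitem{cjk} L.A. Caffarelli, D. Jerison and C.E. Kenig, Some new monotonicity theorems with applications to free boundary problems, \emph{Ann. of Math.} \textbf{155} (2002), 369--404.

\bibitem{coel} B. Colbois and A. El Soufi, Extremal eigenvalues of the Laplacian on Euclidean domains and closed surfaces, \emph{Math. Z.} \textbf{278} (2014), 529--546.

\bibitem{dls} G. Dai, Y. Long and Y. Sun, Minimizing higher Robin eigenvalues with a volume constraint, arXiv:2612.22085.

\bibitem{dane0} D. Daners, Robin boundary value problems on arbitrary domains, \emph{Trans. Amer. Math. Soc.} \textbf{352} (2000), 4207--4236.

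\bibitem{dane} D. Daners, A Faber--Krahn inequality for Robin problems in any space dimension, \emph{Math. Ann.} \textbf{335} (2006), 767--785.

\bibitem{fili} A.V. Filinovskiy, On the asymptotic behavior of eigenvalues and eigenfunctions of the Robin problem with large parameter, \emph{Math. Model. Anal.} \textbf{22} (2017), 37--51.

\bibitem{frke} P. Freitas and J.B. Kennedy, Extremal domains and P\'olya-type inequalities for the Robin Laplacian on rectangles and unions of rectangles, arXiv:1805.10075.

\bibitem{hmke} T. Hmidi and S. Keraani, Blowup theory for the critical nonlinear Schr\"odinger equations revisited, \emph{Int. Math. Res. Not.} (2005), 2815--2828.

\bibitem{kenn} J.B. Kennedy, An isoperimetric inequality for the second eigenvalue of the Laplacian with Robin boundary conditions, \emph{Proc. Amer. Math. Soc.} \textbf{137} (2009), 627--633.

\bibitem{liya} P. Li and S.-T. Yau, On the Schr\"odinger equation and the eigenvalue problem, \emph{Comm. Math. Phys.} \textbf{88} (1983), 309--318.

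\bibitem{naho} M. Nahon, Existence and regularity of optimal shapes for spectral functionals with Robin boundary conditions, arXiv:2102.07591.

\end{thebibliography}

\end{document}
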